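# Classifying the Symmetric Vacua of $\mathcal N=8$, $D=5$ Gauged Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SO(6)$ gauged supergravity obtained from type IIB theory on $S^5$ has a potential that depends on 42 scalars. Numerical searches have found 32 critical points, but they cannot show that none was missed. We prove that the list is complete for critical points whose unbroken gauge group has more than four elements. More precisely, exactly fifteen critical points are fixed by a non-trivial element of $SO(6)$ other than an involution with four negative eigenvalues. Exactly twelve of them preserve a continuous gauge symmetry. The proof is analytic and gives all fifteen cosmological constants exactly.

## 1 Introduction

Critical points of $\mathcal N=8$, $SO(6)$ gauged supergravity in five dimensions [1] lift to AdS$_5$ solutions of type IIB supergravity. They are the holographic candidates for fixed points of deformed $\mathcal N=4$ Yang-Mills theory, so one would like to know all of them.

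For two decades only five were known [1, 2]. Krishnan, Mohan and Ray [3] raised the number to 32 using TensorFlow, and Bobev, Fischbacher, Gautason and Pilch [4] arrived at the same list. The authors of [3] suspected that it is exhaustive, while cautioning that a rarely encountered point could have escaped. The analytic classifications that we know of assume a non-abelian unbroken symmetry [2, 5].

In this paper we prove completeness under a much weaker assumption. A single unbroken $U(1)$ is enough, and so is any unbroken element of $SO(6)$ of order greater than two, or a reflection of two coordinates. We do not prove that all 32 points are exhaustive: one class of involutions, and the points with no unbroken gauge symmetry, remain untreated.

The main text rewrites the potential, states the result and reduces it to two sectors, with 22 and 16 scalars. Both sectors are solved in the Appendices. No computer calculation is used.

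## 2 The Scalar Potential

Under $SL(6,\mathbb R)\times SL(2,\mathbb R)$ we have $\mathbf{27}=(\mathbf 6,\mathbf 2)+(\overline{\mathbf{15}},\mathbf 1)$, so that $\Lambda^2\mathbb R^6\subset\overline{\mathbf{27}}$. Let $e_I$ and $f_\alpha$ be orthonormal bases of $\mathbb R^6$ and $\mathbb R^2$. The gauging is encoded in a tensor in $\mathbf{351}=\Lambda^2\mathbf{27}$ [6], which for $SO(6)$ is
$$Z=\sum_I(e_I\otimes f_1)\wedge(e_I\otimes f_2).$$
For a 27-bein $\mathcal V$, define
$$N=\|\mathcal VZ\|^2,\qquad K=\sum_{I<J}\|\mathcal V(e_I\wedge e_J)\|^2 .$$
The norms are the $USp(8)$ invariant ones in which these basis vectors are orthonormal. Then the potential is
$$P=\frac{g^2}{32}V,\qquad V=N-2K. \tag{2.1}$$

To see this, recall that $P$ is a $USp(8)$ invariant quadratic form in $\mathcal VZ\in\mathbf{36}+\mathbf{315}$. Such forms span a two-dimensional space, and $N$ is one of them. So is $K$: the Killing form ${\rm tr}(X_MX_N)$ of the gauge generators is quadratic in $Z$, and $SO(6)\times SL(2,\mathbb R)$ invariance makes it a non-zero multiple of $\sum(e_I\wedge e_J)^2$.

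For $\mathcal V=S\in SL(6,\mathbb R)$ and $M=S^TS$, we have $N={\rm tr}M^2$ and $2K=({\rm tr}M)^2-{\rm tr}M^2$. These are independent. The known potential $-\frac{g^2}{32}[({\rm tr}M)^2-2\,{\rm tr}M^2]$ of this sector [1] then fixes the coefficients in (2.1).

In general, the $SL(6,\mathbb R)$ factor of $\mathcal V$ acting directly on $Z$ enters through such a matrix $M$, and $V$ is quadratic in $M$. We drop the condition $\det M=1$ and extremize $V/(\det M)^{1/3}$. At a critical point,
$$\frac{\partial V}{\partial M}=-2\lambda M^{-1},\qquad V=-6\lambda,\qquad P=-\frac{3g^2}{16}\Delta^{1/3},\qquad \Delta=\frac{\lambda^3}{\det M}. \tag{2.2}$$

We identify points related by an element of $E_{6(6)}$ that preserves $Z$ up to sign. These symmetries of $P$ include $SO(6)\times SL(2,\mathbb R)$ and the discrete ones used in [4]. The *unbroken gauge group* of a point means its stabilizer in $SO(6)$.

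## 3 Old Critical Points

We number critical points as in Table 1 of [3]. Points #1, #2 and #4 preserve $SO(6)$, $SO(5)$ and $SU(3)$ and go back to [1]. Khavaev, Pilch and Warner [2] solved one $SU(2)$ invariant sector and added #3 and #5. Point #3 has $\mathcal N=2$ supersymmetry and unbroken gauge group $S(U(2)\times U(1))\subset SU(3)$. Dall'Agata, Inverso and Partipilo [5] scanned $U(2)$ invariant vacua of general gaugings and found no further AdS points.

The closest work to ours is [4]. It gives exact values for #6, #7, #8, #12, #13, #16 and #24 within a ten-scalar model, and searches larger truncations, including $\mathbb Z_2$ invariant ones, numerically. What is new here is the proof of completeness, rather than the individual points.

We use three standard tools: Warner's restriction to singlets [7], solvable coordinates as in [4], and the device of moving the embedding tensor instead of the scalars [8].

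## 4 Closing the List

**Theorem.** *Up to the symmetries of the potential, exactly fifteen critical points are fixed by some $\gamma\in SO(6)$ that is neither the identity nor conjugate to ${\rm diag}(-1,-1,-1,-1,1,1)$. They are listed in Table 1. All except #9, #10 and #16 preserve a continuous gauge symmetry. Every other critical point has unbroken gauge group $1$, $\mathbb Z_2$ or $\mathbb Z_2\times\mathbb Z_2$.*

The table uses the two positive roots $w_-\approx0.5701$ and $w_+\approx2.6468$ of
$$3w^3-7w^2-4w+4=0, \tag{4.1}$$
and the unique positive root $k\approx2.9171$ of
$$2k^3+99k^2-204k-297=0. \tag{4.2}$$

| # | $\Delta$ | $P/g^2$ |
|---|---|---|
| 1 | $64$ | $-0.75$ |
| 2 | $72$ | $-0.78003$ |
| 3 | $2^{16}/3^6$ | $-0.83995$ |
| 4 | $729/8$ | $-0.84375$ |
| 5 | $100$ | $-0.87030$ |
| 6 | $2(1+w_-)^3(4+w_-^2)/w_-^2$ | $-0.87894$ |
| 7 | $16(196079+33524\sqrt{34})/3^{10}$ | $-0.88764$ |
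| 8 | $108$ | $-0.89291$ |
| 9 | $68+48\sqrt2$ | $-0.96395$ |
| 10 | $(k+99)^2(2k+3)/675$ | $-0.96410$ |
| 11 | $1089/8$ | $-0.96453$ |
| 12 | $144$ | $-0.98278$ |
| 13 | $2(1+w_+)^3(4+w_+^2)/w_+^2$ | $-1.00148$ |
| 16 | $216$ | $-1.125$ |
| 24 | $432$ | $-1.41741$ |

**Table 1.** The fifteen critical points. Each value agrees with the entry of the same number in [3].

### 4.1 The Choice of Sectors

Label circle subgroups of $SO(6)$ by their charges on three orthogonal planes. We need two fixed sets:

- **Sector I** (22 scalars) is fixed by ${\rm diag}(1,1,1,1,-1,-1)$.
- **Sector II** (16 scalars) is fixed by the circle $(1,1,0)$.

A critical point of $P$ restricted to either sector is a critical point on the full manifold [7].

**Lemma.** *A point fixed by an element $\gamma$ as in the Theorem is gauge equivalent to a point of Sector I or II.*

*Proof.* Write the point uniquely as $\exp\phi$, with $\phi=(\phi_{IJ},\phi_{\alpha\beta},\phi_{IJK\alpha})$. Then $\phi$ is $\gamma$ invariant. Let $\gamma$ rotate complex coordinates $z_i$ by angles $\vartheta_i$.

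The components of $\phi_{IJ}$ acquire the phases $0$, $\pm2\vartheta_i$ and $\pm\vartheta_i\pm\vartheta_j$. Those of the three-form acquire $\pm\vartheta_i$ and $\pm\vartheta_1\pm\vartheta_2\pm\vartheta_3$. Only components whose phase vanishes modulo $2\pi$ survive.

If the three-form vanishes, diagonalizing $\phi_{IJ}$ puts the point in Sector I. This covers $\gamma=-1$. An involution with two negative eigenvalues gives Sector I directly. Otherwise at least one angle is *generic*, meaning different from $0$ and $\pi$. There are three possibilities.

1. Only $\vartheta_1$ is generic. Then the surviving components are neutral under $(1,0,0)$. This circle contains an involution of the type defining Sector I.
2. Two angles are generic and $\vartheta_3=0$. If $\vartheta_1\ne\pm\vartheta_2$, the survivors are again neutral under $(1,0,0)$. Otherwise we may take $\vartheta_1=\vartheta_2$, and they are neutral under $(1,1,0)$.
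3. Two angles are generic and $\vartheta_3=\pi$, or all three are generic. For a suitable complex structure, a non-zero three-form requires $\vartheta_1+\vartheta_2+\vartheta_3=0$. The three-form is then a combination of $dz_1\wedge dz_2\wedge dz_3$, of $dz_1\wedge dz_2\wedge d\bar z_3$ if $\vartheta_3=\pi$, and of their conjugates. The matrix $\phi_{IJ}$ preserves the span of the generic planes and is Hermitian there. An $SU(2)$ or $SU(3)$ rotation diagonalizes this block without changing the three-form. The result is neutral under $(1,-1,0)$, which is conjugate to $(1,1,0)$. $\square$

### 4.2 Counting the Critical Points

Appendices A and B show that Sector I contains eleven critical points:

- #1, #2, #5, #8 and #11, which are the ones fixed by a circle $(1,0,0)$;
- #6, #9, #10, #12, #13 and #16.

Appendices C and D show that Sector II contains #1–#8, #12, #13 and #24. Appendix E shows that solutions with the same $\Delta$ are equivalent. The union therefore has fifteen members.

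A point with continuous symmetry is fixed by an element of order greater than two. By the proof of the Lemma, it either has vanishing three-form or is fixed by a circle $(1,0,0)$ or $(1,1,0)$. Vanishing three-form gives only #1 and #2 (Appendix B). So exactly twelve points have continuous symmetry.

For any critical point outside Table 1, every non-trivial unbroken element is an involution with four negative eigenvalues. Such a group is abelian and can be diagonalized. The negative entries of two distinct non-trivial elements overlap in exactly two places. Two such elements and their product thus split the six coordinates into three pairs, and each is negative on two of the pairs. A further element would need exactly one negative entry in each pair, three in all, which is impossible. This proves the Theorem.

### 4.3 Discussion

A vacuum missed by the searches of [3, 4] must break $SO(6)$ to a group of order at most four. In particular it has no massless gauge field. It also cannot be supersymmetric, since a supersymmetric AdS$_5$ vacuum has a gauged $U(1)_R$.

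The excluded involution does fix further critical points. Points #19 and #29 lie in the ten-scalar model of [4], which is invariant under a $\mathbb Z_2\times\mathbb Z_2$ of this type. The natural next step is to solve the 26-scalar sector fixed by one such involution.

## A The Potential in Sector I

Let $i,j=1,\dots,4$ and $r=5,6$. The involution commutes with a subgroup $SL(6,\mathbb R)'\times SL(2,\mathbb R)'$ of $E_{6(6)}$, whose non-compact generators give the 22 scalars. The first factor acts on ${\rm span}(e_i,f_\alpha)$ and the second on ${\rm span}(e_r)$. Decomposing $\mathbf{27}$ and $\overline{\mathbf{27}}$ under this subgroup identifies
$$e_i\otimes f_\alpha\leftrightarrow e_i\wedge f_\alpha,\qquad e_r\otimes f_\alpha\leftrightarrow\varepsilon_{\alpha\beta}f^\beta\otimes e_r,$$
$$e_i\wedge e_j\leftrightarrow e_i\wedge e_j\wedge f_1\wedge f_2,\qquad e_i\wedge e_r\leftrightarrow e_i\otimes e_r,\qquad e_5\wedge e_6\leftrightarrow e_1\wedge e_2\wedge e_3\wedge e_4,$$
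where $f^\beta$ is the dual basis.

Every point of the sector has a representative $n(a)\,l$. Here $l\in S(GL(4)\times GL(2))\times SL(2,\mathbb R)$, and $n(a)$ sends $f_\alpha\to f_\alpha+a_\alpha$ with $a_\alpha\in\mathbb R^4$. The factor $l$ produces $M=Y\oplus{\rm diag}(m_1,m_2)$, with $Y$ a positive $4\times4$ matrix. Regard $a$ as a $4\times2$ matrix and put
$$G=1+aa^T,\qquad h=G^{-1},\qquad t={\rm tr}\,Y,\qquad v={\rm tr}\,Yh .$$

The vectors involving $e_r$ are fixed by $n(a)$. They contribute $m_1^2+m_2^2$ to $N$ and $m_1m_2+(m_1+m_2)t$ to $K$.

For the rest, work in an eigenbasis of $Y$ with eigenvalues $y_i$. After applying $n(a)$,
$$\langle e_i\wedge f_\alpha,\ e_j\wedge f_\beta\rangle=\delta_{ij}(\delta_{\alpha\beta}+a_\alpha\cdot a_\beta)-a_{\beta i}a_{\alpha j}.$$
The determinant of this matrix in $\alpha,\beta$ vanishes for $i\neq j$. For $i=j$ it equals $\det G_{\hat\imath}$, where a hat deletes a row and a column. So the remaining contributions to $N$ and $K$ are $\sum y_i^2\det G_{\hat\imath}$ and $\sum_{i<j}y_iy_j\det G_{\hat\imath\hat\jmath}$. Jacobi's formula for complementary minors gives
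$$V=(m_1-m_2)^2-2(m_1+m_2)t-F,\qquad F=\det G\,\big[v^2-{\rm tr}(YhYh)-{\rm tr}(Y^2h)\big]. \tag{A.1}$$

## B Critical Points in Sector I

The equations for $m_1,m_2$ are $m_1(t+m_2-m_1)=\lambda=m_2(t+m_1-m_2)$. Hence either $m_1=m_2$ and $\lambda=m_1t$, or $m_1+m_2=t$ and $\lambda=2m_1m_2$. Define
$$s=(m_1+m_2)\det h,\qquad \ell=\lambda\det h,\qquad D=st-2\ell .$$
On both branches $D=(m_1-m_2)^2\det h$.

The $Y$ equation is
$$vh-hYh-\tfrac12(Yh+hY)+s=\ell\,Y^{-1}. \tag{B.1}$$
Its trace against $Y$ gives $F\det h=4\ell-st$. Using this, the $a$ equation is
$$\big(vYh-YhYh-\tfrac12Y^2h\big)a=\big(2\ell-\tfrac12st\big)a. \tag{B.2}$$
Multiply (B.1) by $Y$ on the left and $a$ on the right, and subtract (B.2). This leaves
$$(2sY-YhY)\,a=D\,a. \tag{B.3}$$
Equations (B.1) and (B.3) are equivalent to (B.1) and (B.2). From now on we scale $M$ so that $s=1$.

### B.1 Reduction to Blocks

The matrix $h$ preserves the range of $a$, is less than $1$ there, and equals $1$ on the orthogonal complement. With respect to this splitting, write
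$$Y=\begin{pmatrix}Y_1&X\\X^T&Y_2\end{pmatrix}.$$
The components of (B.3) and (B.2) orthogonal to the range give
$$Y_1hX=X(2-Y_2),\qquad Y_1X=X(2v-4-Y_2). \tag{B.4}$$

Since $X^TY_1X$ is symmetric, $X^TX$ commutes with $Y_2$. Choose a common orthonormal eigenbasis. If $\zeta$ belongs to it and $X\zeta\ne0$, then (B.4) makes $X\zeta$ an eigenvector of both $Y_1$ and $h$. The planes ${\rm span}(X\zeta,\zeta)$ are thus mutually orthogonal and invariant under $Y$ and $h$.

On the rest of the range of $a$, (B.3) reads $2Y_1-Y_1hY_1=D$, so $h$ is a function of $Y_1$. Therefore $(Y,h)$ splits into blocks of three types.

- **Type 0.** An entry $z$ of $Y$, with $h=1$:
$$2z^2-(v+1)z+\ell=0 .$$
- **Type 1.** An entry $x$ of $Y$, with $h<1$ and $p=hx$:
$$x(2-p)=D,\qquad p(v-p)+x(1-p)=\ell .$$
- **Type 2.** A block $\begin{pmatrix}x&y\\y&z\end{pmatrix}$ of $Y$ with $y\neq0$, on which $h$ acts as ${\rm diag}(h,1)$ with $h<1$:
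$$hx+z=2,\qquad x+z=2v-4,\qquad xz-y^2=D,\qquad 2\ell=(3h+1)D .$$

For type 2, the first three equations follow from (B.4) and (B.3). The last is the off-diagonal entry of (B.1), whose diagonal entries then hold identically. The block equations are therefore necessary and sufficient.

At most two blocks have $h<1$, because $a$ has rank at most two. The matrix $h$ determines $a$ up to an $O(2)$ acting on $\alpha$, which is absorbed by the symmetries of $P$. We write $\sigma$ for the sum of the type 0 entries.

### B.2 The Branch $D=0$

These are the points fixed by rotations of the $(5,6)$ plane. Positivity of $Y$ excludes type 2. We have $\ell=t/2$, and each type 1 block has $p=2$ and $x=2v-4-t/2$. If there are $n$ such blocks, then $v=2n+\sigma$ and $t=nx+\sigma$. Also $\Delta=t^3/(2\det Yh)$.

**$n=0$.** The type 0 equation is $(2z-t)(2z-1)=0$. So $Y={\rm diag}(\frac12,\frac12,\frac12,\frac12)$ or ${\rm diag}(\frac12,\frac12,\frac12,\frac32)$, with $\Delta=64$ or $72$.

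**$n=1$.** Here $x=\sigma$ and $2z^2-(\sigma+3)z+\sigma=0$. The value $z=\sigma/3$ is not a root, so both roots occur. Their sum and product force the type 0 entries to be $(\frac34,\frac34,3)$. Then $h=4/9$ and $\Delta=108$.

**$n=2$.** Here $x=2+3\sigma/4$ and $2z^2-(\sigma+5)z+2+5\sigma/4=0$. Equal entries require $\sigma=8/5$, giving $h=5/8$ and $\Delta=100$. Distinct entries require $\sigma=5$, giving $z=(10\pm\sqrt{34})/4$, $h=8/23$ and $\Delta=1089/8$.

### B.3 The Branch $D>0$

Now
$$t\det h=1,\qquad t=2\ell+D,\qquad \Delta=\frac{2\ell^2t^2}{\det Y}.$$
Conversely, these relations with $\ell,D>0$ give distinct positive $m_1,m_2$.

If two type 0 entries coincide, the point is fixed by rotations of their plane. After relabelling coordinates it is one of the points of B.2. This happens in particular when $a=0$.

We may therefore assume that there are at most two type 0 entries and that they are distinct. If there are two, then $2\sigma=v+1$ and their product is $\ell/2$. A type 2 block contributes $2$ to $v$ and $2v-4$ to $t$, and it imposes $t=(3h+2)D$. Four cases remain.

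**(a) Two blocks of type 2.** Then $v=4$ and $t=8$. Both blocks have the same $h$, so $h^2=1/8$. Their diagonal entries are $x=2/(1-h)$ and $z=4-x$. Since $xz\approx2.80$ exceeds $D\approx2.61$, the entry $y$ is real. We get $\Delta=32(3h+1)^2=68+48\sqrt2$.

**(b) One block of type 2 and two of type 0.** From $v=2+\sigma$ we get $\sigma=3$, $t=9$ and $h=1/9$. Then $D=27/7$, $\ell=18/7$ and $(x,z,y^2)=(9/2,\,3/2,\,81/28)$. The type 0 entries are the two positive roots of $z^2-3z+9/7$, and $\Delta=216$.

**(c) One block of each type.** Let $x,p$ refer to the type 1 block, $z$ to the type 0 block, and $h$ to the type 2 block. Then $v=2+p+z$ and $t=x+2p+3z$. The block equations give
$$\ell=z(3+p-z),\qquad x(1-p)=3z-z^2-2p .$$
With these, $t=2\ell+D$ factorizes:
$$(z-2)(3z-2p)=0 .$$
The type 2 block has $h=x/(pt)$, and its lower diagonal entry is $2[1-h(p+z)]/(1-h)$.

If $z=2$, then $p=1$ or $x=2$. The condition $t=(3h+2)D$ gives $x=4$ in the first case and $(p+1)(p^2+3p-2)=0$ in the second. In both cases $h(p+z)=1$, so $Y$ is not positive.

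If $z=2p/3$, then $x=4p^2/[9(p-1)]$ and $h=1/k$, where $k=10p-9$. The condition $t=(3h+2)D$ becomes (4.2). At its positive root, $p\approx1.192<x\approx3.292$. The type 2 block has diagonal entries approximately $3.001$ and $0.971$, whose product exceeds $D\approx2.661$. The solution is admissible, and $\Delta=(k+99)^2(2k+3)/675$.

**(d) Two blocks of type 1 and two of type 0.** Here $\sigma=p_1+p_2+1$.

Suppose $p_1\ne p_2$. Subtracting the two type 1 equations gives $D=\sigma(2-p_1)(2-p_2)$. With $q=p_1p_2$, it follows that
$$x_1=\sigma(2-p_2),\quad x_2=\sigma(2-p_1),\quad t=\sigma(6-\sigma),\quad \ell=q+\sigma(3-\sigma+q).$$
The conditions $t\det h=1$ and $t=2\ell+D$ become
$$(\sigma-3)(q-\sigma)=0,\qquad 3\sigma(\sigma-2)=q(3\sigma+2).$$
Thus $\sigma=3$ and $q=9/11$. This gives $h_1=h_2=1/3$, $\ell=36/11$, real positive entries, and $\Delta=144$.

Suppose instead $p_1=p_2=p$, and write $h_1=h_2=1/(1+w)$. Then $t=(1+w)^2=2x+\sigma$ gives $p=w/2$, and $t=2\ell+D$ becomes (4.1). Both positive roots are below $4$, so $D>0$. The type 0 entries are real because $\sigma^2-2\ell=D$. Finally, $\ell=(1+w)(4+w^2)/8$ gives $\Delta=2(1+w)^3(4+w^2)/w^2$.

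## C The Potential in Sector II

The circle $(1,1,0)$ contains ${\rm diag}(-1,-1,-1,-1,1,1)$. The scalars fixed by this involution are generated by $\mathbb R_+\times Spin(5,5)$, under which
$$\mathbf{27}=\mathbf 1+\mathbf{10}+\mathbf{16},\qquad \mathbf{10}=\Lambda^2\mathbb R^4\oplus(\mathbb R^2\otimes\mathbb R^2)=\mathbb R^{3,3}\oplus\mathbb R^{2,2}.$$

The terms of $Z$ with $I=5,6$ form a self-dual two-form $\xi$, which is a complex structure on $\mathbb R^{2,2}$. The other terms form a self-dual three-form on $\mathbb R^{3,3}$, in $\Lambda^2\mathbf{16}=\Lambda^3\mathbf{10}$. By $SO(4)$ invariance it is proportional to $f_++f_-$, the sum of the volume forms of a positive and a negative three-plane. This is the half-maximal gauging structure of [9].

The two $SU(2)$ factors of $SO(4)$ rotate the two three-planes. Choose the sign of the metric so that our circle rotates the negative one, about a unit vector $W$. The circle invariant scalars are then generated by $\mathbb R_+\times SO(5,3)$. We represent the first factor by $M={\rm diag}(\nu,\nu,\nu,\nu,1,1)$.

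Now act on $Z$ with $SO(5,3)$, keeping the Euclidean norm fixed. Let $b_1,\dots,b_5$ and $d_1,d_2,d_3$ be the positive and negative orthonormal basis vectors. By the singular value decomposition, the positive three-plane can be taken to be spanned by
$$v_i=c_ib_i+s_id_i,\qquad c_i=\cosh\psi_i,\quad s_i=\sinh\psi_i .$$
Its orthogonal complement is spanned by $b_4$, $b_5$ and $\tilde d_i=c_id_i+s_ib_i$. Set
$$u_i=s_i^2,\qquad C_i=1+2u_i,\qquad c=c_1c_2c_3 .$$

Rotate $b_4,b_5$ so that $b_5\perp W$. Then
$$\xi=E\wedge b_5+F_1\wedge F_2,\qquad E=\rho\,b_4+z\cdot\tilde d,\qquad\rho=\sqrt{1+z^2},$$
where $(E,F_1,F_2,W)$ is a Lorentz frame of ${\rm span}(b_4,\tilde d_i)$. Orientations are fixed by reflections, which at most reverse the sign of $Z$. Normalizing each term at the origin, we have
$$N=\|\xi\|^2+2\nu^2\big(C_1C_2C_3+\|W\|^2\big),$$
$$K=1+\nu^2\big(C_1+C_2+C_3+\|W\|^2+2\big)+8\nu c\rho .$$

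The three terms of $K$ come from $e_5\wedge e_6$, $e_i\wedge e_j$ and $e_i\wedge e_r$. Only the last needs comment. It is a $Spin(5)\times Spin(5)$ invariant bilinear in $f_++f_-$ and $\xi$. There are two such invariants, the projections of $(f_++f_-)\wedge\xi$ on the positive and negative five-planes. They agree up to sign because this five-form is self-dual. The positive projection equals $c\rho$, and $f_-$ does not contribute to it.

To compute $\|\xi\|^2$, let $\mathcal B$ be the Euclidean metric minus the Lorentzian one on ${\rm span}(b_4,\tilde d_i)$. Thus $\mathcal B={\rm diag}(0,2c_i^2)$. Its Lorentzian trace gives
$$\mathcal B(E,E)-\mathcal B(F_1,F_1)-\mathcal B(F_2,F_2)-\mathcal B(W,W)=-2\sum c_i^2 .$$
Consequently
$$\|\xi\|^2=1+\mathcal B(E,E)+\det(\mathcal B|_F-1)=2+\det\mathcal B|_F+\mathcal B(W,W)-2\sum c_i^2 .$$

Identify $E^\perp$ with $\mathbb R^3$ by a pure boost, so that $W$ becomes a unit vector $n$. The restriction of $\mathcal B$ becomes the matrix
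$$\mathsf B=2L\,{\rm diag}(c_i^2)\,L,\qquad L=(1+zz^T)^{1/2},\qquad\det\mathsf B=8c^2\rho^2 .$$
Since $\det\mathcal B|_F=(\det\mathsf B)\,n\cdot\mathsf B^{-1}n$, we obtain
$$V=8\nu^2(\Phi-1)-2\sum c_i^2-16\nu c\rho+n\cdot\big(\mathsf B+8c^2\rho^2\mathsf B^{-1}\big)n, \tag{C.1}$$
where
$$\Phi=u_1u_2+u_1u_3+u_2u_3+2u_1u_2u_3 .$$
We write $S_i=\partial\Phi/\partial u_i=u_j+u_k+2u_ju_k$, with $i,j,k$ distinct.

## D Critical Points in Sector II

At a critical point, $V$ is stationary in $n$, $z$ and $\psi_i$, and $\nu\partial_\nu V=\frac43V$. The condition $\partial V/\partial u_i=0$ is imposed only when $u_i>0$. We first solve these necessary conditions, and prove sufficiency in D.4.

### D.1 Alignment

If $\mathsf B$ has eigenvalues $\beta_i$, the matrix in the last term of (C.1) has eigenvalues $\beta_i+\beta_j\beta_k$. Since $\mathsf B\ge2$, distinct $\beta_i$ give distinct values. Stationarity in $n$ therefore implies $\mathsf Bn=\beta n$.

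Put $\omega=L^{-1}n$. A variation of $z$ gives $n\cdot\delta\mathsf B\,n=2\beta(\omega\cdot z)(\omega\cdot\delta z)$. The $z$ equation is thus
$$8c\Big(\frac c\beta-\frac\nu\rho\Big)z+\Big(\beta-\frac{8c^2\rho^2}{\beta}\Big)(\omega\cdot z)\,\omega=0 . \tag{D.1}$$

Suppose $z$ is neither parallel nor orthogonal to $n$. Then both brackets vanish, so $\nu^2=1/8$ and $\beta=c\rho/\nu$. The last two terms of (C.1) now drop out of the $u_i$ equations, leaving $S_i=2$ whenever $u_i>0$.

Hence the $u_i$ are all equal, or they are $(2,2,0)$ up to order. In the first case $\mathsf B\propto L^2$, whose eigenvectors are parallel or orthogonal to $z$, a contradiction. In the second case $V=-11$, and the $\nu$ equation gives $\beta=31/3$. But $\beta\le6\rho^2=\beta^2/12$ requires $\beta\ge12$, again a contradiction.

So $z$ vanishes, or is parallel or orthogonal to $n$. In each case $n$ is an eigenvector of ${\rm diag}(c_i^2)$, and we may put it along the third axis. If $z\perp n$, a rotation of $b_4,b_5$ puts $z$ along the first axis. Below we take $u_1\ge u_2$ and write $S=S_3$ and $q=u_1u_2$.

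### D.2 The Cases $z\neq0$

In both cases, eliminating $\rho$ will give $V=-8\nu^2A-2B$, with $A$ and $B$ functions of the $u_i$. The remaining equations are
$$2\nu^2A=B,\qquad 4\nu^2\,\partial_iA+\partial_iB=0\quad(u_i>0),$$
and $\Delta=4A^2B$. A solution must also satisfy $\rho>1$.

**$z\parallel n$.** The last term of (C.1) is $2c_3^2\rho^2+4c_1^2c_2^2$. Hence
$$\rho=\frac{4\nu c_1c_2}{c_3},\qquad A=5+4S-5q-u_3S,\qquad B=1+u_3-S .$$
The $u_1$ equation is $4\nu^2(4-u_3-5u_2/C_2)=1$, and the $u_2$ equation is its mirror image. So $u_2=0$ or $u_1=u_2$.

If $u_3>0$, then $4\nu^2S=1$. Eliminating $\nu$ and $u_3$ gives
$$(S-1)^2+3Su_2/C_2-q=0 .$$
Since $S\ge u_1C_2$, this forces $u_2=0$ and $S=1$. Then $u_3=3$ and $\Delta=432$.

If $u_3=0$, there are three possibilities:

- $u_1=u_2=0$, with $\Delta=100$.
- $u_2=0<u_1$, which gives $\nu^2=1/16$, $u_1=1/4$ and $\Delta=108$.
- $u_1=u_2=u>0$, which gives $(2u+3)(9u^2+10u-1)=0$. Then $u=(\sqrt{34}-5)/9$, $A=(74+14\sqrt{34})/27$ and $B=(53+2\sqrt{34})/81$. This is #7.

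For these four solutions, $\rho^2=2,\ 8/5,\ 5/4$ and approximately $1.32$. All are admissible.

**$z\perp n$.** The last term of (C.1) is $2c_3^2+4c_1^2c_2^2\rho^2$. Hence
$$\rho=\frac{2\nu c_3}{c_1c_2},\qquad A=3+2u_3-q-u_3S,\qquad B=2+u_1+u_2 .$$
For $i=1,2$ the $u_i$ equation is $4\nu^2S_i=1$. The $u_3$ equation is $S=2$.

- If $u_1=u_2=0$, then $u_3=0$, $\rho^2=4/3$ and $\Delta=72$.
- If $u_2=0<u_1$, then $u_3>0$, so $u_1=2$. It follows that $\nu^2=2/3$, $u_3=3/8$, $\rho^2=11/9$ and $\Delta=144$.
- If $u_1,u_2>0$, they have a common value $u$. For $u_3>0$ we get $u^2+u=1$ and $4\nu^2u=4/(2+u)>1$, contradicting $4\nu^2S_1=1$. For $u_3=0$ we get $5u^2+4u=3$, so $u>0.47$ and $\rho^{-2}=u(1+u)^2>1$. This is inadmissible.

### D.3 The Case $z=0$

Here $V=8\nu^2(q+u_3S-1)-16\nu c+2S$. Put $x=c/\nu$ and $y=1/(4\nu^2)$, so that $x^2=4yc^2$. The $\nu$, $u_1$ and $u_3$ equations are, respectively,
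$$q+u_3S-1+x=2yS,\qquad u_2+(u_3+y)C_2=\frac{x}{c_1^2},\qquad Sc_3^2=x ,$$
and $\Delta=16(x-yS)^3/y$. If $u_1,u_2>0$, their two equations imply $(u_1-u_2)(1+u_3+y)=0$. So again $u_2=0$ or $u_1=u_2$.

First let $u_3=0$.

- If $u_1=u_2=0$, then $\Delta=64$.
- If $u_2=0<u_1$, then $x=4$, $u_1=3/5$, $y=5/2$ and $\Delta=100$.
- If $u_1=u_2=u>0$, put $r=\sqrt y$. The equations become $u(1+2r^2)=2r-r^2$ and $(1-2r)[u(1+2r)-1]=0$. Their solutions are $(u,r)=(\frac12,\frac12)$ and $(\frac13,1)$, with $\Delta=729/8$ and $2^{16}/3^6$.

Now let $u_3>0$, which requires $S>0$. Substitute $x=Sc_3^2$ and $y=S^2c_3^2/(4c_1^2c_2^2)$. The $u_1$ and $\nu$ equations become
$$c_3^2=\frac{4c_1^2c_2^4}{4c_2^4+C_2S^2},\qquad c_1^2\big(4c_2^4+C_2S^2\big)=2S\big(4c_1^2c_2^2-S^2\big).$$

- If $u_2=0$, the second equation is (4.1) with $w=u_1$. Then $u_3=w(4-w)/(4+w^2)>0$ for both positive roots. We get $y=w^2/(4+w^2)$ and $x-yS=(1+w)/2$, which give #6 and #13.
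- If $u_1=u_2=u$, it becomes $(u+1)(2u-1)(3u-1)=0$. Only $u=1/3$ has $u_3>0$, namely $u_3=1/8$. Again $\Delta=2^{16}/3^6$.

### D.4 Sufficiency

Our coordinates degenerate at some of these solutions, so we check all 15 boosts $b_ad_i$ of $SO(5,3)$ directly. The terms in $\|W\|^2$ cancel in $V$, and the projection $c\rho$ may be replaced by its absolute value. So $V$ is a function of $\nu$, the unoriented positive three-plane and $\pm\xi$, and it is $O(5)\times O(3)$ invariant. Its gradient is invariant under every reflection preserving these data.

For $z=0$ or $z\parallel n$, use the simultaneous sign changes of $(b_1,d_1,b_5)$ and of $(b_2,d_2,b_5)$. Only the boosts $b_id_i$ and $b_4d_3$ are invariant under both.

For $z\perp n$, use the sign changes of $(b_3,d_3)$ and of $(b_2,d_2,b_5)$. Only $b_id_i$, $b_4d_1$ and $b_5d_2$ are invariant.

The boosts $b_id_i$ vary the $\psi_i$. Modulo rotations, the others are boosts of $b_4$ or $b_5$ with a vector $\tilde d_i$, and they vary $|z|$. In the case $z\perp n$, the two such boosts act identically up to sign on the self-dual form $\xi$. All these derivatives vanish at our solutions, which are therefore critical points.

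## E Identifying Repeated Solutions

After the reduction in B.3, each value of $\Delta$ occurs once in Sector I. It remains to identify the repetitions involving Sector II.

Consider a Sector II solution with $u_2=0$ and $\Delta\ne432$. Either $u_3=0$ or $W=\tilde d_3$. Take the half-turn of the positive three-plane about $v_1$. Combine it with a half-turn of the negative three-plane, chosen to fix $W$ if $u_3=0$ and to reverse $W$ otherwise.

The product preserves the Euclidean norm, so it is an unbroken gauge transformation. A product of half-turns in the two $SU(2)$ factors acts on $\mathbb R^4$ with eigenvalues $(1,1,-1,-1)$. The solution therefore lies in Sector I, and it is the unique point there with its value of $\Delta$.

The only other repetition is $\Delta=2^{16}/3^6$, found at $u=(\frac13,\frac13,0)$ and $u=(\frac13,\frac13,\frac18)$. The $SU(2)$ that rotates the negative three-plane is unbroken at the first solution and broken at the second.

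The known point #3 has this value of $\Delta$. Its unbroken group $S(U(2)\times U(1))$ contains the circles $(1,-1,0)$ and $(1,0,-1)$, and each of them places it in Sector II. The corresponding $SU(2)$ is unbroken for the first circle and broken for the second. Thus #3 accounts for both solutions, and the count is fifteen.

## References

[1] M. Günaydin, L. J. Romans and N. P. Warner, Nucl. Phys. B272 (1986) 598; M. Pernici, K. Pilch and P. van Nieuwenhuizen, Nucl. Phys. B259 (1985) 460.

[2] A. Khavaev, K. Pilch and N. P. Warner, *New Vacua of Gauged N=8 Supergravity in Five Dimensions*, hep-th/9812035.

[3] C. Krishnan, V. Mohan and S. Ray, *Machine Learning N=8, D=5 Gauged Supergravity*, arXiv:2002.12927.

[4] N. Bobev, T. Fischbacher, F. F. Gautason and K. Pilch, *A Cornucopia of AdS$_5$ Vacua*, JHEP 07 (2020) 240, arXiv:2003.03979.

[5] G. Dall'Agata, G. Inverso and D. Partipilo, *Old and new vacua of 5D maximal supergravity*, JHEP 04 (2021) 039, arXiv:2101.04149.

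[6] B. de Wit, H. Samtleben and M. Trigiante, *The maximal D=5 supergravities*, hep-th/0412173.

[7] N. P. Warner, Phys. Lett. 128B (1983) 169.

[8] G. Dibitetto, A. Guarino and D. Roest, arXiv:1102.0239; G. Dall'Agata and G. Inverso, arXiv:1112.3345.

[9] J. Schön and M. Weidner, *Gauged N=4 supergravities*, hep-th/0602024.
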